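\documentclass[aps,prd,preprint,nofootinbib,a4paper,11pt]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Comment on the instability of scalar fields in static backgrounds [arXiv:1310.6252]: exact ranges of the coupling under the dominant energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

I show that the dominant energy condition excludes tachyonic modes of a scalar field on static spherically symmetric backgrounds exactly for the couplings $0\leq\xi\leq1/2$, the range in which [arXiv:1310.6252] claims an instability. Without spherical symmetry it excludes them only at $\xi=0$. For every $\xi\neq0$, including the conformal value, I construct a smooth, static, asymptotically flat spacetime without horizons that obeys the dominant and strong energy conditions and makes the field unstable.

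\end{abstract}

\maketitle

The paper \cite{Kaz} argues that a scalar field obeying
\begin{equation}\label{KG}
    (\nabla^2-\xi R)\Phi=0
\end{equation}
can grow exponentially on a static spherically symmetric background even at $\xi=0$, and that a fluid source produces such growth throughout $0\leq\xi\leq1/2$. This result cannot be strengthened as it stands, because it is wrong. Stability at $\xi=0$ was proved in \cite{MMV}, and the reply \cite{Reply} traced the disagreement to the Bohr--Sommerfeld inequality, which does not guarantee a bound state. The question behind \cite{Kaz} remains: for which $\xi$ can matter obeying the energy conditions destabilize the field? I shall answer it for the dominant energy condition (DEC), both with and without spherical symmetry.

For suitable $\xi\neq0$ the instability is known as vacuum awakening \cite{LV} and as the onset of spontaneous scalarization \cite{DEF}. Its thresholds have been computed for particular stars \cite{Harada,LMV,Pani}, black holes surrounded by matter \cite{CCPS}, and thin shells \cite{LMMV,Sant}. The closest results to mine concern the conformal coupling $\xi=1/6$. Spherical thin shells that destabilize this field violate the DEC, whether they are neutral \cite{LMMV} or charged \cite{Sant}. I know of no earlier general theorem behind this observation, and of no counterexample to it.

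Let $\rho$ be the energy density and $p_i$ the principal pressures, in units $G=c=1$. The DEC reads $\rho\geq|p_i|$. Given the DEC, the strong energy condition (SEC) reads $\rho+\sum p_i\geq0$. By a \emph{regular body} I mean a smooth static spacetime $\mathbb{R}\times\mathbb{R}^3$ that obeys both conditions and is Schwarzschild outside a bounded spatial region. I prove the following statements.
\begin{enumerate}
  \item Let a static, spherically symmetric, asymptotically flat spacetime obey the DEC and have either a regular center or a nondegenerate horizon. Then \eqref{KG} has no tachyonic modes for $0\leq\xi\leq1/2$.
  \item For every $\xi\notin[0,1/2]$ there is a spherically symmetric regular body with tachyonic modes.
  \item For every $\xi\neq0$, in particular for $\xi=1/6$, there is an axisymmetric regular body with tachyonic modes.
\end{enumerate}
In statements 2 and 3 the number of modes can be made as large as desired.

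For a static metric $-N^2dt^2+h$, the substitution $\Phi=e^{-i\omega t}\psi$ turns \eqref{KG} into $A_\xi\psi=\omega^2\psi$. The operator $A_\xi$ acts in $L^2(N^{-1}dv_h)$ and has the quadratic form
\begin{equation}\label{Q}
    Q_\xi[\psi]=\int N\big(|\nabla\psi|^2_h+\xi R\psi^2\big)dv_h .
\end{equation}
Tachyonic modes are its eigenfunctions with $\omega^2<0$. I take $R$ to be bounded. Then $A_\xi$ is the sum of a bounded potential and a weighted Laplacian of the complete metric $h/N^2$, so it is essentially self-adjoint on $C_0^\infty$ \cite{Chernoff}. Hence there are no tachyonic modes if $Q_\xi\geq0$ on $C_0^\infty$, which is evident for $\xi=0$. Conversely, for a regular body the potential has compact support, so the negative spectrum is discrete. By the min--max principle, $M$ functions with disjoint supports and $Q_\xi<0$ then give at least $M$ tachyonic modes.

I begin with statement 1. Since $Q_\xi=(1-2\xi)Q_0+2\xi Q_{1/2}$, it is enough to prove that $Q_{1/2}\geq0$. As in \cite{Kaz,MMV}, the line element is
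\begin{equation}\label{sph}
    ds^2=-e^{2\Xi(r)}dt^2+e^{2\La(r)}dr^2+r^2d\Omega^2,\qquad r_0<r<\infty .
\end{equation}
Either $r_0=0$ is a regular center, or $e^{2\Xi}$ and $e^{-2\La}$ have simple zeros at $r_0>0$. Put
\begin{equation}
    k=e^{-\La}>0,\qquad a=kr\,\Xi',\qquad b=k+a,\qquad z=3k+a,\qquad d\tau=\frac{dr}{kr},
\end{equation}
and let a dot denote $d/d\tau$. The variable $\tau$ runs to $+\infty$. The functions $k$ and $a$ need only be locally Lipschitz, so the density may jump. The Einstein equations for the density and the radial and tangential pressures are
\begin{equation}\label{Einst}
    8\pi r^2\rho=1-k^2-2\dot k,\qquad 8\pi r^2p_r=k^2+2ka-1,\qquad 8\pi r^2p_t=\dot b+a^2 .
\end{equation}
By the DEC, the quantities $D=8\pi r^2(\rho-p_t)$ and $J=4\pi r^2(\rho+p_r)$ are nonnegative. Equations \eqref{Einst} and $R=8\pi(\rho-p_r-2p_t)$ give
\begin{equation}\label{system}
    \dot z=1-k^2-a^2-D,\qquad \dot k=ka-J,\qquad \tfrac12r^2R=D-J .
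\end{equation}

Two bounds on $z$ follow. First, $z^2\leq10(k^2+a^2)$, so $\dot z\leq1-z^2/10$. Thus the inequality $z<\sqrt{10}$ persists once it holds. Second, if $z<-1$ somewhere, then $a<z<-1$ and $\dot z\leq1-z^2$, so $z$ would reach $-\infty$ at a finite $\tau$. Hence $z\geq-1$ everywhere. At a regular center $z\to3$, and in that case
\begin{equation}\label{zrange}
    -1\leq z<\sqrt{10}
\end{equation}
holds for all $r$. The use of such scale-invariant differential inequalities is in the spirit of the bounds on $2m/r$ in \cite{And,KS}.

Now drop the angular gradient from \eqref{Q} and complete the square, as in the usual proof of Hardy's inequality. The weight $Nr$ satisfies $d(Nr)/d\tau=bNr$. For any locally Lipschitz $W(\tau)$ that is bounded near the center, integration by parts gives
\begin{equation}\label{Hardy}
    Q_{1/2}[\psi]\geq\int d\Omega\,d\tau\,Nr\big[(\dot\psi-W\psi)^2+H\psi^2\big],\qquad H=D-J-\dot W-bW-W^2 .
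\end{equation}
The task is to find $W$ with $H\geq0$ almost everywhere. I use two functions.

For $W=k-B(z)$ with arbitrary $B$, Eqs.~\eqref{system} yield
\begin{equation}\label{HB}
    H=D+B'(z)\dot z-(2k-B)(b-B).
\end{equation}
The first function is
\begin{equation}
    W_1=k-B(z),\qquad B=\frac{2z+g}{5},\qquad g=\sqrt{10-z^2}.
\end{equation}
With $E=b-B$, the relations $2k=z-b$ and $k^2+a^2=[b^2+(z-2b)^2]/2$ give
\begin{equation}
    B'=\frac{2g-z}{5g},\qquad 2k-B=-gB'-E,\qquad \dot z=-gE-\tfrac52E^2-D .
\end{equation}
The terms linear in $E$ cancel in \eqref{HB}, and there remains
\begin{equation}\label{H1}
    H_1=\frac{z+3g}{5g}D+\frac{z}{2g}E^2 .
\end{equation}
This is nonnegative for $z\geq0$. The second function is $W_2=-\frac59(1+a)$. Using $\dot a=\dot z-3\dot k$, one finds
\begin{equation}\label{H2}
    H_2=\tfrac49D+\tfrac23J+\tfrac{5}{81}(1+z)(4-5a-3k).
\end{equation}

Take $W=\max(W_1,W_2)$. Almost everywhere, $H$ equals $H_1$ or $H_2$ according to which function is larger, and
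\begin{equation}\label{diff}
    W_2-W_1=B(z)+\tfrac23k-\tfrac59(1+z).
\end{equation}
The function $B$ is concave, with $B(-1)=1/5$ and $B(0)=\sqrt{10}/5>5/9$. So \eqref{diff} is positive for $-1\leq z\leq0$. Therefore $W_1$ is used only where $z>0$, and there $H_1\geq0$. Where $W_2\geq W_1$, Eq.~\eqref{diff} gives $12k\geq10(1+z)-18B$. By the Cauchy--Schwarz inequality,
\begin{equation}
    5a+3k=5z-12k\leq\frac{11z+18g}{5}-10\leq\sqrt{178}-10<4,
\end{equation}
so $H_2\geq0$ there. This proves statement 1 for a regular center.

At a nondegenerate horizon, $k\to0$ and $z\to+\infty$. Let $\tau_1\leq+\infty$ be the first value of $\tau$ at which $z=2\sqrt2$. I claim that $k<1/\sqrt2$ for $\tau<\tau_1$. By \eqref{Einst}, the condition $\rho\geq p_r$ means $\dot k\leq1-kb$. At a first point with $k=1/\sqrt2$ we would have $b=z-2k>\sqrt2$, so $k$ would be decreasing near that point, which is impossible. For $\tau<\tau_1$ take $W=k-\sqrt2$. Since $2k<\sqrt2<b$, Eq.~\eqref{HB} gives
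\begin{equation}
    H=D+(\sqrt2-2k)(b-\sqrt2)\geq0 .
\end{equation}
For $\tau\geq\tau_1$ the bounds \eqref{zrange} hold, and I take $W=\max(W_1,W_2)$ as before. The two choices agree at $\tau_1$, because $B(2\sqrt2)=\sqrt2$ and the difference \eqref{diff} is at most $(2\sqrt2-5)/9<0$ there. Statement 1 is proved.

Asymptotic flatness entered the proof of $Q_{1/2}\geq0$ only through $\tau\to+\infty$. This already follows from $\rho\geq0$, which implies $k\leq1$. So the inequality also covers the unbounded regular spheres with the equation of state $p=c_s^2\rho$, $c_s\leq1$, used in \cite{Kaz}.

I now turn to the unstable examples. They are all assembled from the self-similar metrics
\begin{equation}\label{cone}
    ds^2=-\ell^{2\al}n^2dt^2+d\ell^2+\ell^2\ga ,\qquad \ell>0,
\end{equation}
where $\ga$ is a metric on $S^2$, $n$ is a positive function on $S^2$, and $\al$ is a number. I call \eqref{cone} a cone. A cone is \emph{admissible} if $\rho>|p_i|$ and $\rho+\sum p_i>0$ everywhere.

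A cone is \emph{round} if $n$ is constant and $\ga$ is the round metric of radius $k$. Then $r=k\ell$ and $a=\al k$, and \eqref{Einst} shows that it is admissible if and only if
\begin{equation}\label{round}
    \al>0,\qquad k^2(1+\al)<1,\qquad k^2(1+\al^2)<1 .
\end{equation}
This set of parameters is connected.

For $\al=1$ and arbitrary $(\ga,n)$, the metric \eqref{cone} is the metric cone over $-n^2dt^2+\ga$. Let $K$ be the Gauss curvature of $\ga$. In a suitable orthonormal frame $(t,\ell,1,2)$ the Ricci tensor is $\ell^{-2}\,\mathrm{diag}(\si_0,0,\si_1,\si_2)$, where
\begin{equation}
    \si_0=\frac{\Delta_\ga n}{n}+2,\qquad \si_1,\si_2\;\text{ are the eigenvalues of }\;(K-2)\ga-\frac{\mathrm{Hess}_\ga\, n}{n}.
\end{equation}
Consequently,
\begin{equation}
\begin{gathered}
    16\pi\ell^2\rho=\si_0+\si_1+\si_2,\qquad 16\pi\ell^2p_\ell=\si_0-\si_1-\si_2,\\
    16\pi\ell^2p_{1,2}=\si_0\pm(\si_1-\si_2),\qquad \cR:=\ell^2R=\si_1+\si_2-\si_0 .
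\end{gathered}
\end{equation}
Such a cone is therefore admissible whenever $\si_0,\si_1,\si_2>0$. For a function $U$ on $S^2$ define
\begin{equation}\label{q}
    q_\xi[U]=\int_{S^2}n\big[|\nabla U|_\ga^2+(1+\xi\cR)U^2\big]dA_\ga .
\end{equation}

The following criterion reduces statements 2 and 3 to a problem on $S^2$. \emph{Suppose that an admissible cone with $\al=1$ has $q_\xi[U]<0$ for some $U$, and that a piecewise smooth path of admissible cones joins it to a round one. Then there are regular bodies with arbitrarily many tachyonic modes. They have every rotational symmetry shared by the cones of the path.}

The proof uses slow deformation, a device that I borrow from the theory of positive scalar curvature \cite{GL,MS}. By \eqref{round}, the path can be extended to a loop that starts and ends at the round cone with $k^2=3/5$, $\al=1/3$, $n=1$. Reparametrize the loop so that it is smooth. Let its parameter be a function $\lambda(\zeta)$ of $\zeta=\ln\ell$ that is constant for large $|\zeta|$, and set
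\begin{equation}\label{slow}
    ds^2=-n^2\exp\Big(2\int_0^\zeta\al\,d\zeta'\Big)dt^2+e^{2\zeta}(d\zeta^2+\ga),
\end{equation}
with $\ga$, $n$, $\al$ evaluated at $\lambda(\zeta)$. The orthonormal components of $\ell^2T_{\mu\nu}$ are continuous functions of $\ga$, $n$, $\al$ and their derivatives up to second order, with no explicit dependence on $\zeta$. As $|\lambda'|+|\lambda''|\to0$, they tend uniformly to their values on the cone with parameter $\lambda$. The loop and the sphere are compact and the inequalities defining admissibility are strict. So \eqref{slow} obeys the DEC and the SEC if $\lambda$ varies slowly enough. Moreover, $\lambda$ may rest at the given cone over an arbitrarily long interval of $\zeta$.

I close the two ends of \eqref{slow} with Einstein clusters \cite{Einstein}. These are the metrics \eqref{sph} with
\begin{equation}
    e^{-2\La}=1-\mu,\qquad r\Xi'=\frac{\mu}{2(1-\mu)},\qquad \mu=\frac{2m(r)}{r}.
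\end{equation}
They have $4\pi r^2\rho=m'$, $p_r=0$ and $p_t=\mu\rho/[4(1-\mu)]$. Hence they obey both energy conditions if $m'\geq0$ and $0\leq\mu\leq2/5$. For $\mu\equiv2/5$ the cluster is the round cone with $k^2=3/5$ and $\al=1/3$. At the inner end, take $\mu$ smooth, nondecreasing, proportional to $r^2$ near $r=0$, and then equal to $2/5$. At the outer end, let $m'$ decrease smoothly from $1/5$ to $0$ and stay at $0$. After a constant rescaling of $t$, the result is a regular body.

On the interval where $\lambda$ rests, take $\psi=\ell^{-1}w(\zeta)U$ with $w$ of compact support. Up to a positive factor, \eqref{Q} equals
\begin{equation}
    \int w'^2d\zeta\int_{S^2}nU^2dA_\ga+q_\xi[U]\int w^2d\zeta .
\end{equation}
This is negative if $w$ is sufficiently spread out. A long enough interval holds any prescribed number of such functions with disjoint supports, which proves the criterion.

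Statement 2 follows at once. The round cones with $\al=1$ are admissible for $k^2<1/2$, and $\cR=2k^{-2}-6$ takes all values in $(-2,+\infty)$. If $\xi<0$ or $\xi>1/2$, one can choose $k$ so that $1+\xi\cR<0$, and then $q_\xi[1]<0$.

It remains to prove statement 3 for $\xi>0$. Put $\al=1$, $\ga=du^2+f(u)^2d\phi^2$ and $n=n(u)$. In terms of $x=f'/f$ and $y=n'/n$,
\begin{equation}\label{sig}
\begin{gathered}
    \si_0=y'+y^2+xy+2,\\
    \si_1=-x'-x^2-y'-y^2-2,\qquad \si_2=-x'-x^2-xy-2 .
\end{gathered}
\end{equation}
I call a pair of smooth positive functions $(f,n)$ on a closed interval a \emph{profile} if these three quantities are positive. Multiplying $f$ by a positive constant leaves \eqref{sig} unchanged and preserves the sign of $q_\xi$. I shall construct an unstable profile, deform it to one with constant $n$, and then close all the profiles of the deformation into spheres.

To find the unstable profile, introduce $dv=du/(nf)$ and
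\begin{equation}
    F=\frac{d\ln n}{dv},\qquad G=\frac{d\ln f}{dv},\qquad V=n^2f^2,\qquad C=V+FG .
\end{equation}
Then \eqref{sig} becomes
\begin{equation}\label{sigv}
    V\si_0=\frac{dF}{dv}+2V,\qquad V\si_2=-\frac{dG}{dv}-2V,\qquad V\si_1=V(\si_2-\si_0)+2C .
\end{equation}
Define $f$ and $n$, up to the rescaling $(f,n)\to(cf,n/c)$, by the system
\begin{equation}\label{ODE}
    \frac{dF}{dv}=\tfrac32C-2V,\qquad \frac{dG}{dv}=-\ka C-2V,\qquad \frac{dV}{dv}=2(F+G)V,
\end{equation}
with $F(0)=G(0)=1$ and $V(0)=V_0$. It implies $dC/dv=(\frac32G-\ka F)C$, so $C$ stays positive. From \eqref{sigv},
\begin{equation}
    V\si_0=\tfrac32C,\qquad V\si_1=(\tfrac12+\ka)C,\qquad V\si_2=\ka C,\qquad V\cR=-(1-2\ka)C .
\end{equation}
Thus \eqref{ODE} gives a profile whenever $V_0>0$ and $\ka>0$. For $U=U(v)$ of compact support,
\begin{equation}\label{qv}
    q_\xi[U]=2\pi\int\Big[\Big(\frac{dU}{dv}\Big)^2+\big(V-\xi(1-2\ka)C\big)U^2\Big]dv .
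\end{equation}

For $V_0=\ka=0$, the solution of \eqref{ODE} is $V=0$, $G=1$, $F=C=e^{3v/2}$. Take $U(v)=U_0(v-T)$ with a fixed nonzero $U_0\in C_0^\infty(0,1)$. However small $\xi>0$ is, the integral \eqref{qv} is negative for large $T>0$. Fix such a $T$. By continuous dependence on the initial data, I can then fix $V_0>0$ so small that, still with $\ka=0$, the integral is negative and $F>0$ on $[0,T+1]$.

For this solution $F$ must vanish at some later $v$. Indeed, at $\ka=0$,
\begin{equation}
    \frac{dF}{dv}=\frac{3FG-V}{2},\qquad \frac{dG}{dv}=-2V,\qquad \frac{d}{dv}\ln\frac{V}{C}=2F+\frac{G}{2}.
\end{equation}
Suppose that $F>0$ as long as the solution exists. Then $G\leq1$ and $F\leq e^{3v/2}$. Hence $V$, and with it $G$, is bounded on bounded intervals, and the solution exists for all $v>0$. If $G$ stayed nonnegative, we would have $V\geq V_0$ and $dG/dv\leq-2V_0$, a contradiction. So $G$ is eventually below a negative constant. The first equation then gives $F\to0$, and the third gives $V/C\to0$. This is impossible, since $FG<0$ implies $V>C$.

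At the first zero of $F$ we have $dF/dv=-V/2<0$. This simple zero and the sign of \eqref{qv} therefore persist for small $\ka>0$, and I fix such a $\ka$. In the variable $u$, I have obtained a profile on an interval $[u_-,u_0+d]$, with $d>0$ small. It has $y>0$ for $u<u_0$ and $y<0$ for $u>u_0$, and $q_\xi[U]<0$ for a function $U$ supported inside $(u_-,u_0)$.

Next I deform this profile. Replace $n$ by $n^\beta$ with $0\leq\beta\leq1$. At the point $u_0$, where $y=0$, Eqs.~\eqref{sig} show that $(\si_0,\si_1,\si_2)$ changes into
\begin{equation}
    \big(\beta\si_0+2(1-\beta),\;\beta\si_1+(1-\beta)\si_2,\;\si_2\big).
\end{equation}
All three entries are positive. Choose $d<\min(1,u_0-u_-)$ so small that $(f,n^\beta)$ is a profile on $[u_0-d,u_0+d]$ for every $\beta\in[0,1]$. The deformation consists of moving the left end of the interval from $u_-$ to $u_0-d$, and then lowering $\beta$ from $1$ to $0$. This is a compact family of profiles, and the last one has $n\equiv1$. For each of them, $y\geq0$ within distance $d$ of the left end and $y\leq0$ within distance $d$ of the right end.

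These signs allow me to close the profiles with small caps. The reflection $u\to-u$ preserves \eqref{sig} and exchanges the two ends, so it suffices to treat the left end, which I place at $u=0$. Let $\chi(\nu)$ be smooth and nondecreasing, equal to $0$ for $\nu\leq1/4$ and to $1$ for $\nu\geq1/2$. Define $\Theta(\nu)$ by $\Theta(0)=0$ and $\Theta'=\chi_1\cos\nu$, where $\chi_1$ is smooth and nonincreasing, equal to $1$ for $\nu\leq1/2$ and to $0$ for $\nu\geq1$. Then $\Theta=\sin\nu$ for $\nu\leq1/2$, and $-\Theta''\geq\Theta'/2\geq0$ for $\nu\geq1/2$. For small $\de\in(0,d)$ and $\nu=u/\de$, replace $x$ and $y$ by
\begin{equation}\label{cap}
    \tilde x=\chi(\nu)x+X,\qquad \tilde y=\chi(\nu)y,\qquad X=\frac{\Theta'(\nu)}{\de\,\Theta(\nu)}\geq0,
\end{equation}
leaving $f$ and $n$ unchanged for $u\geq\de$.

Substitution in \eqref{sig} gives
\begin{equation}
    \tilde\si_0=\chi\si_0+2(1-\chi)+\de^{-1}\chi'y+\chi y\big[X-(1-\chi)(x+y)\big].
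\end{equation}
Where $\chi<1$ we have $X\geq\de^{-1}\cot(1/2)$. So the bracket is nonnegative for small $\de$, and $y\geq0$ implies $\tilde\si_0>0$. For $\tilde\si_1$ and $\tilde\si_2$ there are three ranges.
\begin{enumerate}
  \item[(i)] For $\nu\leq1/4$, both equal $\de^{-2}-2$.
  \item[(ii)] For $1/4\leq\nu\leq1/2$, both equal $\de^{-2}+O(\de^{-1})$.
  \item[(iii)] For $1/2\leq\nu\leq1$, the bound $-\Theta''/(\de^2\Theta)\geq X/(2\de)$ gives
  \begin{equation}
      \tilde\si_1\geq\si_1+X\Big(\frac{1}{2\de}-2x\Big),\qquad \tilde\si_2\geq\si_2+X\Big(\frac{1}{2\de}-2x-y\Big).
  \end{equation}
\end{enumerate}
Thus all $\tilde\si_i$ are positive for small $\de$, uniformly over the family.

For $u\leq\de/4$, the new function $\tilde n$ is constant and
\begin{equation}
    \tilde f=Z(\de)\sin\frac u\de,\qquad Z(\de)=\frac{f(\de)}{\Theta(1)}\exp\Big(-\de\int_0^1\chi(\nu)\,x(\de\nu)\,d\nu\Big).
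\end{equation}
The factor $Z$ is smooth and positive down to $\de=0$. Now multiply $\tilde f$ by a small constant $\epsilon>0$, the same for the whole family. The pole $u=0$ is smooth precisely when $\de=\epsilon Z(\de)$. By the implicit function theorem, this equation has a unique small solution, which is $O(\epsilon)$ and depends smoothly on the profile. I solve it separately at the two ends. Identifying each interval affinely with $[0,\pi]$ then gives a path of smooth axisymmetric pairs $(\ga,n)$ on $S^2$, all defining admissible cones. For small $\epsilon$ the caps miss the support of $U$, so the first cone has $q_\xi[U]<0$.

The last cone of this path has $n\equiv1$ and $K>2$, and its meridians have length $2d$. Measure $u$ from a pole, and interpolate linearly between its function $f$ and $(2d/\pi)\sin(\pi u/2d)$. The latter has curvature $(\pi/2d)^2>2$, since $d<1$. The interpolation preserves smoothness at the poles and the inequality $K=-f''/f>2$. Hence it runs through admissible cones and ends at a round one. The criterion applies, and statement 3 is proved.

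The three statements also hold for a field of any given mass. The mass term is nonnegative in \eqref{Q}, and it becomes negligible on the test functions when the body is scaled down. In scalar-tensor gravity, the linearized field equation is \eqref{KG} with the usual coupling parameter $\beta_0=2\xi$. So no static spherical star or black hole obeying the DEC has a scalarization instability for $0\leq\beta_0\leq1$.

The bodies constructed here span a very large range of scales and contain tensions comparable to the energy density. I do not claim that they are mechanically stable or made of a realistic material, and I leave open whether statement 3 survives when all pressures are required to be nonnegative. They do settle what the DEC alone can guarantee. The stability of the conformal field found for shells in \cite{LMMV,Sant} is a general property of spherical symmetry, while the minimal coupling is the only one that is stable on every regular body.

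\end{document}
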